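# Bipermutahedra of graded posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the bipermutahedral fan of Ardila, Denham, and Huh is the equatorial fan that Reiner and Welker attach to a disjoint union of two-element chains. We then construct deformations of the equatorial fan of any graded poset by slicing unbounded generalized permutahedra. This gives a closed formula for a smooth polytope whose $h$-polynomial is the Eulerian polynomial of the poset. We prove that lattice points in a Minkowski sum of two integral slices always decompose, which answers Oda's question on a full-dimensional subcone of the nef cone. Finally, we determine which deformations of the bipermutahedron are slices, and we exhibit one that is not.

## 1. Introduction

The bipermutahedron $\Pi_{n,n}$ was built by Ardila, Denham, and Huh [2] to carry the Hodge theory behind the log-concavity of $h$-vectors of matroids. Ardila [1] computed its face numbers, proved that its $h$-polynomial is real-rooted, and described its deformations by supermodular and up-down inequalities. He observed that its facet inequalities resemble those of the permutahedron, although it is not a generalized permutahedron. We explain the resemblance: $\Pi_{n,n}$ is a slice of a permutahedron with a cone attached. The same construction works for every graded poset.

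Our results are the following.

- Proposition 2.3 identifies the bipermutahedral fan with an equatorial fan in the sense of Reiner and Welker [9].
- Theorem 3.2 constructs deformations of any equatorial fan from supermodular functions on order ideals.
- Theorem 3.3 gives explicit inequalities for a smooth polytope realizing each equatorial fan.
- Theorem 4.1 shows that the resulting lattice polytopes satisfy the decomposition property in Oda's question [8], for all pairs, ample or not.
- Theorem 5.1 characterizes the deformations of $\Pi_{n,n}$ that arise this way.

These results are structural, and they fall short of the main question in this area. By Proposition 2.3, the natural extension of Ardila's log-concavity theorem is the log-concavity of the Neggers–Stanley conjecture for graded posets. We do not prove it. We also leave open Oda's question for the deformations of $\Pi_{n,n}$ that are not slices.

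Equatorial fans, their polytopality, and their $h$-vectors are due to Reiner and Welker [9], whose polytopes come from a pulling construction. Brändén [3] proved that these $h$-vectors are $\gamma$-positive. Nabijou [7] generalized the bipermutahedral fan in a different direction, through toric configuration spaces. Galashin's poset associahedra [5] are also built from the order cone. Our tools are the greedy algorithm and Edmonds's theory of polymatroids [4, 10].

## 2. The equatorial fan and the bipermutahedral fan

Throughout, $P$ is a poset with $N$ elements in which every maximal chain has $d+1\ge 2$ elements. Let $\rho:P\to\{0,\dots,d\}$ be its rank function, and let $J(P)$ be its lattice of order ideals. Put
$$P_j=\{p:\rho(p)=j\},\qquad R_j=\{p:\rho(p)<j\}.$$
For $1\le j\le d$, the $j$th *layer* is the set of covers $p\lessdot q$ with $\rho(q)=j$. An ideal $I$ *cuts* the cover $p\lessdot q$ if $p\in I$ and $q\notin I$. The ideal $R_j$ cuts exactly the covers in layer $j$, and it is the only ideal that cuts all of them.

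Write $\mathsf e_S=\sum_{p\in S}\mathsf e_p$ and $x(S)=\sum_{p\in S}x_p$. We work in the dual spaces
$$\mathsf M_P=\{x\in\mathbb R^P: x(P_j)=0\text{ for all }j\},\qquad \mathsf N_P=\mathbb R^P/\operatorname{span}(\mathsf e_{P_0},\dots,\mathsf e_{P_d}).$$
For $z\in\mathbb R^P$, define
$$g_j(z)=\min\{z_p-z_q: p\lessdot q\text{ in layer }j\},\qquad z^\natural=z-\sum_{j=1}^d g_j(z)\,\mathsf e_{R_j}.$$
Then $g_j(z^\natural)=0$ for all $j$. Up to adding a multiple of $\mathsf e_P$, the vector $z^\natural$ is the only representative of the class of $z$ with this property. It lies in the order cone
$$K=\{z: z_p\ge z_q\text{ whenever }p<q\}.$$

**Definition 2.1.** A chain $\mathcal C$ of nonempty proper ideals is *equatorial* if every layer contains a cover that no member of $\mathcal C$ cuts. The *equatorial fan* $\Sigma_P$ consists of the cones $\sigma_{\mathcal C}=\operatorname{cone}(\mathsf e_I:I\in\mathcal C)\subset\mathsf N_P$, for $\mathcal C$ equatorial.

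**Proposition 2.2** [9]**.** *$\Sigma_P$ is a complete unimodular fan. Its rays correspond to the ideals other than $\emptyset,R_1,\dots,R_d,P$.*

*Proof.* Each $z\in K$ can be written uniquely as $c\,\mathsf e_P+\sum_{I\in\mathcal C}a_I\mathsf e_I$, where $\mathcal C$ is a chain of nonempty proper ideals and all $a_I>0$. The coefficients are integers when $z$ is integral. We have $g_j(z)=0$ for all $j$ exactly when $\mathcal C$ is equatorial. Applying this to $z^\natural$, we see that every point of $\mathsf N_P$ is uniquely a positive combination of an equatorial chain, and that lattice points have integer coefficients. $\square$

**Proposition 2.3.** *Let $P$ be the disjoint union of the chains $i<\bar i$ for $i\in[n]$, with $n\ge2$. The map $(z,w)\mapsto\zeta$, where $\zeta_i=z_i$ and $\zeta_{\bar i}=-w_i$, identifies the bipermutahedral fan $\Sigma_{n,n}$ with $\Sigma_P$. The bisubset $S|T$ corresponds to the ideal $S\cup\overline{S-T}$.*

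*Proof.* Here $d=1$ and $g_1(\zeta)=\min_i(z_i+w_i)$. If the minimum is attained at $k$, then $\zeta^\natural+w_k\mathsf e_P$ has coordinate $z_i-z_k$ at $i$ and coordinate $w_k-w_i$ at $\bar i$. The maximal cones of $\Sigma_P$ are obtained by choosing $k$ and ordering these numbers, with $k$ and $\bar k$ tied and each $i$ preceding $\bar i$. This is the description of the maximal cones of $\Sigma_{n,n}$ in [1, Section 2]. The last claim follows from $[n]-T=S-T$. $\square$

Reiner and Welker proved that the $h$-polynomial of $\Sigma_P$ is the Eulerian polynomial
$$W_P(t)=\sum_\pi t^{\operatorname{des}(\pi)},$$
where the sum is over the linear extensions of $P$, naturally labeled. For the poset in Proposition 2.3, the order polytope is a product of $n$ triangles and $W_P$ is the biEulerian polynomial. This accounts for the appearance of both objects in [1].

## 3. Constructing the polytopes

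A function $h:J(P)\to\mathbb R$ is *supermodular* if $h(\emptyset)=h(P)=0$ and
$$h(I)+h(J)\le h(I\cap J)+h(I\cup J)\qquad\text{for all } I,J.$$
It is *strictly* supermodular if the inequality is strict whenever $I$ and $J$ are incomparable. Consider the unbounded generalized permutahedron
$$B(h)=\{x\in\mathbb R^P: x(P)=0,\ \ x(I)\ge h(I)\text{ for all }I\in J(P)\}.$$
A linear extension $\pi=p_1\dots p_N$ determines the point $v_\pi$ with coordinates
$$(v_\pi)_{p_k}=h(\{p_1,\dots,p_k\})-h(\{p_1,\dots,p_{k-1}\}).$$
We use the following standard facts [4, Chapter II].

- **(F1)** $B(h)=\operatorname{conv}\{v_\pi\}+\operatorname{cone}\{\mathsf e_p-\mathsf e_q:p\lessdot q\}$.
- **(F2)** If $z=c\,\mathsf e_P+\sum_{I\in\mathcal C}a_I\mathsf e_I$ for a chain $\mathcal C$ and numbers $a_I>0$, then the minimum of $z$ on $B(h)$ is $\sum a_Ih(I)$. It is attained exactly where every $I\in\mathcal C$ is *tight*, meaning that $x(I)=h(I)$.
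- **(F3)** The ideals that are tight at a given point form a sublattice of $J(P)$. They form a chain if $h$ is strictly supermodular.

**Definition 3.1.** A supermodular function $h$ is *low* if $v_\pi(R_j)\le0$ for all $\pi$ and all $1\le j\le d$. In that case we call
$$Q(h)=B(h)\cap\mathsf M_P$$
a *low slice*.

**Theorem 3.2.** *Let $h$ be low. Then $Q(h)$ is a deformation of $\Sigma_P$, and the minimum of $\mathsf e_I$ on $Q(h)$ is $h(I)$ for every ray $I$. If $h$ is strictly supermodular and $v_\pi(R_j)<0$ for all $\pi$ and $j$, then the normal fan of $Q(h)$ equals $\Sigma_P$.*

*Proof.* Let $\Gamma_j=\operatorname{conv}\{\mathsf e_p-\mathsf e_q: p\lessdot q\text{ in layer }j\}$. Adding the vector of a cover in layer $j$ raises $x(R_j)$ by one and fixes every other $x(R_i)$. Therefore (F1) gives
$$Q(h)=\bigcup_{b\in\operatorname{conv}\{v_\pi\}}\Big(b+\sum_{j=1}^d\big(-b(R_j)\big)\,\Gamma_j\Big).$$
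All the coefficients $-b(R_j)$ are nonnegative because $h$ is low. In particular, $Q(h)$ is a nonempty polytope.

The minimum of $z$ on $\Gamma_j$ is $g_j(z)$. Hence
$$\min_{x\in Q(h)}z(x)=\min_b\Big(z(b)-\sum_jg_j(z)\,b(R_j)\Big)=\min_b z^\natural(b)=\min_{x\in B(h)}z^\natural(x),$$
where the last equality holds because $z^\natural\in K$. By (F2), the result is linear on each cone of $\Sigma_P$ and takes the value $h(I)$ on the ray $I$. This proves the first statement.

Now assume the strict hypotheses, and let $x\in Q(h)$. By (F3), the nonempty proper ideals that are tight at $x$ form a chain $\mathcal C$. We claim that $\mathcal C$ is equatorial.

Write $x=b+c$ as in (F1). Since $x$ minimizes $\sum_{I\in\mathcal C}\mathsf e_I$ on $B(h)$, the vector $c$ uses only covers that $\mathcal C$ does not cut. Since $b(R_j)<0=x(R_j)$, it uses a cover from every layer. This proves the claim.

If two different maximal cones of $\Sigma_P$ selected the same vertex $x$, then both of their chains would lie in the equatorial chain of $x$. This contradicts their maximality. $\square$

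**Theorem 3.3.** *For every graded poset $P$, the polytope*
$$\Pi_P=\Big\{x\in\mathsf M_P:\ x(I)\ge-\sum_{p\in I,\ q\notin I}\big(1+\rho(q)-\rho(p)\big)\ \text{ for all }I\in J(P)\Big\}$$
*is a smooth lattice polytope with normal fan $\Sigma_P$ and $h$-polynomial $W_P$.*

*Suppose also that each layer carries a probability measure with uniform marginals on $P_{j-1}$ and $P_j$. Then the same conclusions hold for*
$$\Pi_P^\circ=\{x\in\mathsf M_P:\ x(I)\ge-|I|\,(N-|I|)\ \text{ for all }I\in J(P)\}.$$

*Proof.* The function $h^\circ(I)=-|I|(N-|I|)$ is strictly supermodular, because it is a strictly convex function of $|I|$. Its point $v^\circ_\pi$ has coordinate $2k-N-1$ at $p_k$. Thus
$$v_\pi^\circ(R_j)=\sum_{p\in R_j,\ q\notin R_j}\varepsilon_{pq},$$
where $\varepsilon_{pq}=-1$ if $p$ precedes $q$ in $\pi$, and $\varepsilon_{pq}=1$ otherwise.

The polytope $\Pi_P$ is $B(h^\circ+m)\cap \mathsf M_P$ for the modular function
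$$m(I)=\sum_{p\in I}\sum_{q\in P}\big(\rho(p)-\rho(q)\big)=\sum_{p\in I,\ q\notin I}\big(\rho(p)-\rho(q)\big).$$
For $h^\circ+m$ we get
$$v_\pi(R_j)=\sum_{p\in R_j,\ q\notin R_j}\big(\varepsilon_{pq}+\rho(p)-\rho(q)\big).$$
Every term is at most $0$, and the terms with $p<q$ are negative. So Theorem 3.2 applies.

Under the additional hypothesis, the average position in $\pi$ of an element of $P_j$ strictly increases with $j$. The average position of an element of $R_j$ is therefore less than $(N+1)/2$. This says that $v_\pi^\circ(R_j)<0$, so Theorem 3.2 applies to $h^\circ$ as well.

In both cases the fan is unimodular and the support function is integral, so the polytope is a smooth lattice polytope. The statement about the $h$-polynomial is the theorem of Reiner and Welker recalled in Section 2. $\square$

**Example 3.4.** For $n$ disjoint two-element chains, set $y_i=-x_{\bar i}$. The ideal of the bisubset $S|T$ has $|S|+|S-T|$ elements, and its complement has $|T|+|T-S|$ elements. So $\Pi_P^\circ$ is defined by
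$$x(S)+y(T)\ge-\big(|S|+|S-T|\big)\big(|T|+|T-S|\big).$$
These are the inequalities of $\Pi_{n,n}$ in [1]. The bipermutahedron is thus the slice $x([n])=0$ of the Minkowski sum of the centered permutahedron on $2n$ letters and $\operatorname{cone}(\mathsf e_i-\mathsf e_{\bar i})$.

For the product of a two-element chain and a three-element chain, $\Pi_P$ is a pentagon and $W_P=1+3t+t^2$.

The strict hypotheses of Theorem 3.2 are open conditions, and Theorem 3.3 shows that they can be satisfied. Hence the low slices form a full-dimensional subcone of the nef cone of $\Sigma_P$.

## 4. Lattice points

Oda [8] asked whether, on a smooth projective toric variety, the sections of an ample line bundle and of a nef line bundle span the sections of their tensor product. For low slices this holds without any ampleness assumption.

We use the polymatroid case [10, Section 46.1]: *if $F$ and $F'$ are lattice generalized permutahedra, then every lattice point of $F+F'$ is the sum of a lattice point of $F$ and a lattice point of $F'$.*

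**Theorem 4.1.** *If $h$ and $h'$ are low and integer valued, then*
$$\big(Q(h)+Q(h')\big)\cap\mathbb Z^P=\big(Q(h)\cap\mathbb Z^P\big)+\big(Q(h')\cap\mathbb Z^P\big).$$
*In particular, every integral low slice has the integer decomposition property.*

*Proof.* Let $H=h+h'$, and let $x$ be a lattice point of $Q(h)+Q(h')\subseteq B(H)$.

**1. Moving to a bounded face.** Start from $x$. Whenever some cover $p\lessdot q$ is cut by no tight ideal, subtract $\mathsf e_p-\mathsf e_q$. This lowers by one the values on the ideals that cut the cover, and it fixes all other values. Since $H$ is integral, we remain in $B(H)$.

Each step lowers one of the values on $R_1,\dots,R_d$, and these are bounded below on $B(H)$. So the process ends at a lattice point $b\in B(H)$ at which every cover is cut by a tight ideal.

Let $\emptyset=I_0\subsetneq\dots\subsetneq I_s=P$ be a maximal chain in the lattice of ideals that are tight at $b$. This chain cuts every cover. Otherwise there would be a cover $p\lessdot q$ inside some block $I_r-I_{r-1}$. A tight ideal $I$ cutting that cover would then give a tight ideal $I_{r-1}\cup(I\cap I_r)$ strictly between $I_{r-1}$ and $I_r$. It follows that every block is an antichain.

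**2. Decomposing $b$.** Let $F(h)$ be the face of $B(h)$ on which $I_0,\dots,I_s$ are tight, and define $F(h')$ and $F(H)$ in the same way. Because the blocks are antichains, $F(h)$ is the product over $r$ of the base polytopes of the functions
$$S\mapsto h(I_{r-1}\cup S)-h(I_{r-1}),\qquad S\subseteq I_r-I_{r-1}.$$
Thus $F(h)$ is a lattice generalized permutahedron whose vertices are among the $v_\pi$. The same holds for $h'$, and $F(H)=F(h)+F(h')$.

We can therefore write $b=b_1+b_2$ with lattice points $b_1\in F(h)$ and $b_2\in F(h')$. Since $h$ and $h'$ are low, the integers $-b_1(R_j)$ and $-b_2(R_j)$ are nonnegative.

**3. Returning to the slice.** In Step 1 we subtracted exactly
$$x(R_j)-b(R_j)=-b_1(R_j)-b_2(R_j)$$
covers from layer $j$, counted with multiplicity. Add $-b_1(R_j)$ of them to $b_1$, and add the rest to $b_2$. Doing this for every $j$ gives lattice points $x_1\in B(h)$ and $x_2\in B(h')$ with $x_1+x_2=x$ and $x_1(R_j)=x_2(R_j)=0$. So $x_1\in Q(h)$ and $x_2\in Q(h')$.

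The last statement follows by induction, since $kQ(h)=Q(kh)$. $\square$

## 5. Which deformations of the bipermutahedron are slices

In this section $P$ is the poset of Proposition 2.3, and $R=R_1=[n]$. A deformation $Q$ of $\Pi_{n,n}$ determines the numbers $h(I)=\min_{x\in Q}x(I)$ for the ideals $I\ne R$. To present $Q$ as a low slice, the only remaining choice is the value $h(R)$.

**Theorem 5.1.** *A deformation $Q$ of $\Pi_{n,n}$ is a low slice if and only if there is a number $r$ such that, for all distinct $u,v\in[n]$,*
$$\begin{aligned}
r&\ge h(R-u)+h(R-v)-h(R-u-v),\\
r&\ge h(R+\bar u)+h(R+\bar v)-h(R+\bar u+\bar v),\\
r&\le h(R-u)+h(R+\bar v)-h(R-u+\bar v).
\end{aligned}$$

*Proof.* A function on $J(P)$ is supermodular exactly when it is supermodular on each *diamond* $I,\ I+a,\ I+b,\ I+a+b$. The displayed inequalities are the diamond inequalities that involve $R$, with $h(R)=r$. So they are necessary, by Theorem 3.2.

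Conversely, suppose they hold, and set $h(R)=r$. Let $f(z)=\min_{x\in Q}z(x)$. This function is superadditive, and it is linear on the cones of $\Sigma_P$.

**Supermodularity.** Consider a diamond that does not contain $R$. A cover $i\lessdot\bar i$ is cut by $I$ or by $I+a+b$ only if it is cut by the ideal $I\cup(\{a,b\}\cap R)$. That ideal belongs to the diamond, so it differs from $R$ and leaves some cover uncut. Hence $I$ and $I+a+b$ lie in a common cone of $\Sigma_P$, and
$$h(I)+h(I+a+b)=f(\mathsf e_{I+a}+\mathsf e_{I+b})\ge h(I+a)+h(I+b).$$
So $h$ is supermodular.

**Lowness.** The value $v_\pi(R)$ is unchanged when we permute a run of consecutive unbarred letters of $\pi$. By supermodularity, it weakly increases when we replace consecutive letters $u\,\bar v$, with $u\ne v$, by $\bar v\,u$.

If a maximal run of unbarred letters has length at least two, we can permute it and then make such a replacement. Each replacement moves a barred letter to the left of an unbarred one, so the process terminates. It therefore suffices to treat the extensions in which every unbarred letter is immediately followed by its partner. After relabeling, we may take $\pi=1\,\bar1\,2\,\bar2\cdots n\,\bar n$.

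Let $D_k=\{1,\bar1,\dots,k,\bar k\}$ and $U_k=D_{k-1}+k$. Since $n\ge2$, none of these ideals is $R$. The ideals $D_k$ cut no covers, and
$$\sum_{k=1}^n\mathsf e_{U_k}=\mathsf e_R+\sum_{k=1}^n\mathsf e_{D_{k-1}}.$$
The vector $\mathsf e_R$ vanishes in $\mathsf N_P$, so
$$\sum_kh(D_{k-1})=f\Big(\sum_k\mathsf e_{U_k}\Big)\ge\sum_kh(U_k).$$
This says that $v_\pi(R)\le0$. Thus $h$ is low. By Theorem 3.2, the polytopes $Q(h)$ and $Q$ have the same support function, so they are equal. $\square$

The same computation interprets the inequalities of [1, Section 8]. For a linear extension $\pi$ with two adjacent pairs $i\bar i$ and $j\bar j$, the up-down inequality says precisely that $v_\pi(R)\le0$.

**Example 5.2.** Not every deformation is a low slice. Let $n=3$, and let $-h_0(I)$ be the number of the arcs
$$1\to\bar2,\qquad1\to\bar3,\qquad2\to\bar1,\qquad2\to\bar3$$
that leave $I$. This function is supermodular. It is low, because $-v_\pi(R)$ counts the arcs whose tail precedes their head in $\pi$. Let $h$ agree with $h_0$, except that $h(\{3\})=-1$ instead of $0$.

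By [1, Section 8], the function $h$ defines a deformation if it satisfies the supermodular and up-down inequalities. The function $h_0$ satisfies all of them. Lowering the value at $\{3\}$ can only harm the supermodular inequalities
$$h(\{3\})+h(\{3\}\cup X\cup Y)\ge h(\{3\}\cup X)+h(\{3\}\cup Y),$$
where $X$ and $Y$ are the two blocks exchanged across a wall. The possible pairs $(X,Y)$ are
$$(1,\bar3),\quad(2,\bar3),\quad(1,2\bar2),\quad(2,1\bar1),\quad(\bar3,1\bar1),\quad(\bar3,2\bar2).$$
The pair $(1,2)$ does not occur, since it would put $R$ in an equatorial chain.

The slack of $h_0$ in each of these inequalities is the number of arcs between $X$ and $Y$, which is $1$ in every case. So $h$ defines a deformation $Q$ of $\Pi_{3,3}$.

However, Theorem 5.1 would require both
$$r\ge h(\{1,3\})+h(\{2,3\})-h(\{3\})=-2-2+1=-3$$
and
$$r\le h(\{1,2\})+h(\{1,2,3,\bar1\})-h(\{1,2,\bar1\})=-4-3+3=-4.$$
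Hence $Q$ is not a low slice.

## References

1. F. Ardila, *The bipermutahedron*, Combinatorial Theory 2 (2022); arXiv:2008.02295.
2. F. Ardila, G. Denham, and J. Huh, *Lagrangian geometry of matroids*, J. Amer. Math. Soc. 36 (2023).
3. P. Brändén, *Sign-graded posets, unimodality of $W$-polynomials and the Charney–Davis conjecture*, Electron. J. Combin. 11 (2004).
4. S. Fujishige, *Submodular Functions and Optimization*, 2nd ed., Elsevier, 2005.
5. P. Galashin, *$P$-associahedra*, Selecta Math. 30 (2024).
6. J. Edmonds, *Submodular functions, matroids, and certain polyhedra*, in Combinatorial Structures and Their Applications, Gordon and Breach, 1970.
7. N. Nabijou, *Toric configuration spaces: the bipermutahedron and beyond*, arXiv:2306.03215.
8. T. Oda, *Problems on Minkowski sums of convex lattice polytopes*, arXiv:0812.1418.
9. V. Reiner and V. Welker, *On the Charney–Davis and Neggers–Stanley conjectures*, J. Combin. Theory Ser. A 109 (2005).
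10. A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.
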